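\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Dm}{\mathcal{D}_\mu}

\begin{document}

\title[The Optimal Drift in a Diffusive Search]
{A short proof of Pinsky's theorem on the optimal drift in a diffusive search}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A target sits at a random point of $\mathbb{R}$ with law $\mu$, and a diffusion with generator $\frac D2\frac{d^2}{dx^2}+b(x)\frac d{dx}$, started at the origin, looks for it. Under a square root balance condition on $\mu$, Pinsky found the infimum of the mean search time over the drifts $b$, determined when it is attained, and identified the optimal drift. We derive this theorem from the Cauchy--Schwarz inequality, applied on each side of the origin to a hazard rate of the invariant distribution. No calculus of variations is needed. The argument also gives the infimum without the balance condition, which answers the two open problems in Pinsky's paper.
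\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Brownian motion on the line finds every point, but the mean time it takes is infinite. One remedy is to send the searcher back to its starting point at random times \cite{EM}. Another is to confine it with a drift, and the two are compared in \cite{EMM}. When the target is random with a known law, one can ask which drift is best. This question was studied by Ku\'smierz, Bier and Gudowska-Nowak \cite{K} and, independently, by Pinsky \cite{P}. The purpose of this note is to give a short proof of the main result of \cite{P}, which is Theorem \ref{thm2} below. References to \cite{P} follow its arXiv version, and our three theorems are numbered like their counterparts there.

Fix $D>0$, and let the law of the target be
$$
\mu=q\mu_-+p\mu_+,\qquad p\in(0,1),\quad q=1-p,
$$
where $\mu_-$ and $\mu_+$ are probability measures on $(-\infty,0)$ and $(0,\infty)$. Let $A_-$ and $A_+$ be the infimum and supremum of the support of $\mu$, possibly infinite, and put
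$$
J=(A_-,A_+),\qquad J_-=(A_-,0),\qquad J_+=(0,A_+).
$$
The searcher $X(\cdot)$ starts at $0$ and has generator $\frac D2\frac{d^2}{dx^2}+b(x)\frac d{dx}$ on $J$. The drift is set to $+\infty$ to the left of $A_-$ and to $-\infty$ to the right of $A_+$, which means that $X(\cdot)$ is instantaneously reflected at any endpoint it can reach. With $T_a$ the hitting time of $a$, the quantity to be minimized is
$$
\T(b)=\int_{\mathbb{R}}(E_0^{(b)}T_a)\,\mu(da).
$$

Call a function on $J$ \emph{regular} if it is piecewise continuous and locally bounded on $J$, and is also bounded near each endpoint that is an atom of $\mu$. Call $\mu$ \emph{regular} if its restriction to $J$ has a regular density; atoms at $A_\pm$ are allowed. Drifts or densities that agree almost everywhere are identified.

\medskip
\noindent\textbf{The Class $\Dm$ of Admissible Drifts.} A drift $b$ belongs to $\Dm$ if it is regular and $\int_J\exp\big(\frac2D\int_0^xb(y)dy\big)dx<\infty$.
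\medskip

The results are expressed through the tails $\overline\mu_-(x)=\mu_-((-\infty,x))$ and $\overline\mu_+(x)=\mu_+((x,\infty))$. Put
$$
r(x)=\begin{cases}\overline\mu_-(x)^{1/2},&x\le0,\\ \overline\mu_+(x)^{1/2},&x\ge0,\end{cases}
\qquad\qquad I_\pm=\int_{J_\pm}r(x)\,dx .
$$
Thus $r(0)=1$ and $0<r\le1$ on $J$.

\begin{theorem}\label{thm1}
If $I_-=\infty$ or $I_+=\infty$, then $\T(b)=\infty$ for every $b\in\Dm$.
\end{theorem}

\noindent\textbf{Remark.} In \cite{P} this is proved when both integrals are infinite. The remaining case is Open Problem 2 there.
\medskip

When $I_-$ and $I_+$ are finite, define
$$
k_-=\frac{|\log p|}{I_-},\qquad k_+=\frac{|\log q|}{I_+},
$$
$$
\Phi(s)=\frac2D\Big(\frac{qI_-^2}{|\log s|}+\frac{pI_+^2}{|\log(1-s)|}\Big),\qquad 0<s<1.
$$

\noindent\textbf{Square Root Balance Condition.} Both $I_-$ and $I_+$ are finite, and
\begin{equation}\label{srbc}
\frac{I_+}{I_-}=\frac{q\log q}{p\log p},\qquad\text{that is,}\qquad pk_-=qk_+ .
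\end{equation}

\begin{theorem}[Pinsky]\label{thm2}
Assume the square root balance condition.

\noindent i. One has
$$
\inf_{b\in\Dm}\T(b)=\Phi(p)=\frac2D\Big(\frac{1-p}{|\log p|}\,I_-^2+\frac p{|\log(1-p)|}\,I_+^2\Big).
$$
For symmetric $\mu$ this equals $\frac2{D\log2}I_+^2$.

\noindent ii. A minimizing drift exists if and only if $\mu$ is regular. It is then unique, and is given by
\begin{equation}\label{bestb}
b_0=\frac D2\Big(\frac{r'}r\pm k_\pm r\Big)
=D\Big(\frac{\overline\mu_\pm^{\,\prime}}{4\,\overline\mu_\pm}\pm\frac{k_\pm}2\,\overline\mu_\pm^{1/2}\Big)\quad\text{on }J_\pm .
\end{equation}
Under $b_0$, the searcher can reach $A_\pm$ if and only if $\int_{J_\pm}\frac{dx}{r(x)}<\infty$, in which case it is reflected there.

\noindent iii. There are regular measures $\mu_n=q\mu_{-;n}+p\mu_{+;n}$, satisfying \eqref{srbc} and converging weakly to $\mu$, such that the drifts $b_n$ obtained from \eqref{bestb} with $\mu_n$ in place of $\mu$ belong to $\Dm$ and satisfy $\T(b_n)\to\Phi(p)$.
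\end{theorem}

\noindent\textbf{Remark 1.} For symmetric $\mu$, the drift $b_0$ and its search time were first found in \cite{K}, by setting a variational derivative equal to zero. The only earlier proof of optimality that we know of is the one in \cite{P}. It derives and solves the Euler--Lagrange equations for the invariant distribution function. It then uses convexity in $b$ and a second first-variation computation to prove minimality when both endpoints are atoms, and reaches general $\mu$ through two successive approximations. Here the lower bound is obtained directly for all $\mu$, and part (ii) is its case of equality.

\medskip
\noindent\textbf{Remark 2.} Two points in the statement in \cite{P} have been made precise above.

First, \cite{P} requires drifts to be bounded near an endpoint atom, but describes the density in (ii) only as locally bounded. The same requirement must be placed on both, as example II in section \ref{examples} shows. One may equally well drop it from both; our proofs then hold unchanged.

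Second, (iii) asserts the existence of a sequence. It would be false for an arbitrary sequence of regular, balanced measures converging weakly to $\mu$. Example III shows this, and determines which sequences work.
\medskip

With one more paragraph of argument, the method covers unbalanced measures.

\begin{theorem}\label{thm3}
Assume that $I_-$ and $I_+$ are finite. Then $\inf_{b\in\Dm}\T(b)=\Phi(s_*)$, where $s_*$ is the unique solution in $(0,1)$ of
\begin{equation}\label{sstar}
\frac{(1-s)\log^2(1-s)}{s\log^2s}=\frac{pI_+^2}{qI_-^2}.
\end{equation}
If \eqref{srbc} fails, then the infimum is not attained.
\end{theorem}

\noindent\textbf{Remark.} Non-attainment and a strict upper bound are in \cite[Theorem 3]{P}; the value answers Open Problem 1 there. Our near-optimal drifts come from smoothing a jump of the invariant density at the origin. Potentials with such a jump already appear in \cite[Appendix A]{K}, where their parameters are optimized only in the symmetric case.
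\medskip

We now describe the method. For $b\in\Dm$, let $f$ be the invariant density, that is, the probability density on $J$ proportional to $\exp\big(\frac2D\int_0^xb(y)dy\big)$. Let $F$ be its distribution function, and define the hazard rate
\begin{equation}\label{defh}
h=\frac f{1-F}\ \text{ on }J_-,\qquad h=\frac fF\ \text{ on }J_+ .
\end{equation}
The classical formula for mean hitting times then reads as follows.

\begin{proposition}\label{exphit}
For $b\in\Dm$ and every real $a\in[A_-,A_+]$,
$$
E_0^{(b)}T_a=\frac2D\,\Big|\int_0^a\frac{dx}{h(x)}\Big| .
$$
The endpoint $A_\pm$ can be reached if and only if $\int_{J_\pm}\frac{dx}{f(x)}<\infty$.
\end{proposition}

Integrating against $\mu$ and using Tonelli's theorem, we get
\begin{equation}\label{cost}
\T(b)=\frac2D\Big(q\int_{J_-}\frac{r^2}h\,dx+p\int_{J_+}\frac{r^2}h\,dx\Big).
\end{equation}
On the other hand, $h$ is the derivative of $-\log(1-F)$ on $J_-$ and of $\log F$ on $J_+$. Hence
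\begin{equation}\label{budget}
\int_{J_-}h\,dx=|\log s|,\qquad\int_{J_+}h\,dx=|\log(1-s)|,\qquad\text{where }s=1-F(0)\in(0,1).
\end{equation}
So the single number $s$ fixes the total amount of $h$ on each side of the origin. By the Cauchy--Schwarz inequality, that amount is best distributed in proportion to $r$, and it remains only to choose $s$.

This use of Cauchy--Schwarz is the familiar square root rule of optimal allocation; see \cite{S} for the rule in a search problem. An analogy with that rule was pointed out in \cite{K}, and \eqref{cost}--\eqref{budget} turn the analogy into an exact reduction. Formula \eqref{cost}, written in terms of $F$, is in \cite{P}, where the ratio $F/f$ also serves to integrate the Euler--Lagrange equation. The fact behind \eqref{budget}, that the reciprocal slope of a mean hitting time is a logarithmic derivative, is used by Keidar, Reuveni and Sokolov \cite{KRS} for an inverse problem.

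Section \ref{examples} contains three examples, on which the proofs do not depend. Theorem \ref{thm2} is proved in section \ref{pfthm2}, Theorems \ref{thm1} and \ref{thm3} in section \ref{pfthm13}, and Proposition \ref{exphit} in section \ref{pfexphit}. No result of \cite{P} is assumed.

\section{Some examples of Theorems \ref{thm2} and \ref{thm3}}\label{examples}

\noindent\textbf{I.} \emph{An unbalanced two-point distribution}: $\mu=\frac45\delta_{-1}+\frac15\delta_2$.

Here $I_-=1$, $I_+=2$ and $qI_-^2=pI_+^2=\frac45$, so $s_*=\frac12$. The infimum is $\frac{16}{5D\log2}\approx4.62/D$, and it is not attained. The upper bound of \cite[Theorem 3]{P} is approximately $4.81/D$.

\medskip
\noindent\textbf{II.} \emph{A density that blows up at an endpoint atom}: $\mu$ is symmetric, and $\overline\mu_+(x)=\frac12(1+\sqrt{1-x})$ on $[0,1)$, with the remaining mass of $\mu_+$ at $1$.

The density of $\mu$ is continuous on $J=(-1,1)$. However, $b_0(x)\to-\infty$ as $x\uparrow1$, so $b_0\notin\Dm$ and the infimum is not attained in $\Dm$.

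\medskip
\noindent\textbf{III.} \emph{Other approximating sequences.}

Assume \eqref{srbc}. Let $\mu_n=q\mu_{-;n}+p\mu_{+;n}$ be any regular, balanced measures that converge weakly to $\mu$ and whose optimal drifts $b_n$ lie in $\Dm$. Mark the quantities attached to $\mu_n$ by a subscript $n$. We show in section \ref{pfthm2} that the hazard rate of $b_n$ is $k_{\pm;n}r_n$, so \eqref{cost} gives
$$
\T(b_n)=\frac2D\Big(\frac{qI_{-;n}}{|\log p|}\int_{J_-}\frac{r^2}{r_n}\,dx+\frac{pI_{+;n}}{|\log q|}\int_{J_+}\frac{r^2}{r_n}\,dx\Big).
$$
Since $r_n\to r$ almost everywhere, Fatou's lemma shows that $I_{\pm;n}$ and $\int_{J_\pm}r^2/r_n$ have lower limits at least $I_\pm$. Thus $\T(b_n)\to\Phi(p)$ if and only if, for each sign, both converge to $I_\pm$.

This can fail. Let $\mu$ be symmetric with unbounded support, take the symmetric sequence constructed in section \ref{pfthm2}, and replace $\mu_n$ by $(1-\frac1n)\mu_n+\frac1n\mathrm{U}([-n,n])$, where $\mathrm{U}$ denotes the uniform law. The new measures satisfy all the assumptions of this example. But $I_{\pm;n}\ge\frac23\sqrt n$ and $r_n\le1$, so $\T(b_n)\to\infty$.

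\section{Proof of Theorem \ref{thm2}}\label{pfthm2}

\noindent\emph{The lower bound.} Let $b\in\Dm$ and $s=1-F(0)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
I_\pm^2\le\int_{J_\pm}\frac{r^2}h\,dx\,\int_{J_\pm}h\,dx .
\end{equation}
With \eqref{cost} and \eqref{budget}, this gives $\T(b)\ge\Phi(s)$. Next,
\begin{equation}\label{deriv}
\frac D2\,s(1-s)\Phi'(s)=qI_-^2\,g(s)-pI_+^2\,g(1-s),
\end{equation}
where
$$
g(s)=\frac{1-s}{\log^2s}=\frac1{|\log s|}\int_0^1s^t\,dt .
$$
The last expression shows that $g$ increases strictly from $0$ to $\infty$ on $(0,1)$. So the right side of \eqref{deriv} increases strictly from $-\infty$ to $\infty$, and its only zero is the unique minimizer of $\Phi$. At $s=p$ it equals $(q/k_-)^2-(p/k_+)^2$, which vanishes by \eqref{srbc}. Therefore
\begin{equation}\label{lower}
\T(b)\ge\Phi(s)\ge\Phi(p).
\end{equation}

\medskip
\noindent\emph{Proof of part (ii).} We determine when $\T(b)=\Phi(p)$. Together with part (i), proved below, this gives part (ii).

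We use two observations. First, $b=\frac D2f'/f$, so logarithmic differentiation of \eqref{defh} gives
\begin{equation}\label{bh}
b=\frac D2\Big(\frac{h'}h\pm h\Big)\quad\text{on }J_\pm .
\end{equation}
Second, if $\mu$ is absolutely continuous on $J$, then $b_0$ is regular if and only if $\mu$ is. Indeed, $r$ is then continuous on $J$, and both $r$ and $1/r$ are regular, because $r^2\ge\mu_\pm(\{A_\pm\})$ on $J_\pm$. The density of $\mu$ is $2qrr'$ on $J_-$ and $-2prr'$ on $J_+$, so both conditions say that $r'$ is regular.

Suppose that $b\in\Dm$ and $\T(b)=\Phi(p)$. Then $s=p$, and equality holds in \eqref{CS} for both signs. Hence $h$ is almost everywhere a constant multiple of $r$ on $J_\pm$, and by \eqref{budget} the constant is $k_\pm$. Since $h$ is continuous and $r$ is monotone on $J_\pm$, we have $h=k_\pm r$ everywhere on $J_\pm$. Thus $r^2$ is locally absolutely continuous on $J_\pm$, and so $\mu$ is absolutely continuous on $J$. Now \eqref{bh} gives $b=b_0$, and hence $\mu$ is regular.

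Conversely, suppose that $\mu$ is regular, and define
\begin{equation}\label{F0}
F(x)=\begin{cases}1-\exp\big(-k_-\int_{A_-}^xr(y)dy\big),&A_-<x\le0,\\[3pt]
\exp\big(-k_+\int_x^{A_+}r(y)dy\big),&0\le x<A_+.\end{cases}
\end{equation}
Both lines give $F(0)=q$, so $F$ is a continuous distribution function on $J$. Its density is $f=k_-r(1-F)$ on $J_-$ and $f=k_+rF$ on $J_+$; that is, $h=k_\pm r$. The one-sided limits of $f$ at $0$ are $pk_-$ and $qk_+$, which agree by \eqref{srbc}. So $f$ is positive and locally absolutely continuous on all of $J$, and $\frac D2f'/f=b_0$ as in \eqref{bh}. Hence $b_0\in\Dm$, its invariant density is $f$, and \eqref{cost} gives
$$
\T(b_0)=\frac2D\Big(\frac{qI_-}{k_-}+\frac{pI_+}{k_+}\Big)=\Phi(p).
$$
Finally, $f/r$ lies in $[pk_-,k_-]$ on $J_-$ and in $[qk_+,k_+]$ on $J_+$. The criterion for reaching $A_\pm$ therefore follows from Proposition \ref{exphit}.\hfill$\square$

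\medskip
\noindent\emph{Proof of parts (i) and (iii).} In view of \eqref{lower}, part (i) follows from part (iii). To prove the latter, we smooth $r$ without changing $I_\pm$. We do this on $J_+$; the construction on $J_-$ is its mirror image.

Let $\rho$ be a smooth probability density on $\mathbb{R}$ supported in $[0,1]$, write $x^+=\max(x,0)$, and put
$$
u_n(x)=\int_0^1r\big((x-t/n)^+\big)\rho(t)\,dt,\qquad x\ge0 .
$$
Then $u_n$ is smooth and nonincreasing, its derivative is bounded, and $u_n(0)=1$. Also $r(x)\le u_n(x)\le r((x-\frac1n)^+)$. Hence $u_n\to r$ at the continuity points of $r$, and $I_+\le\int_{J_+}u_n\le I_++\frac1n$. To remove the excess, set
$$
r_n(x)=\big(1-\delta_n(1-e^{-x})\big)u_n(x),\qquad
\delta_n=\frac{\int_{J_+}u_n\,dx-I_+}{\int_{J_+}(1-e^{-x})u_n\,dx},
$$
for $0\le x<A_+$, and $r_n(x)=0$ for $x\ge A_+$. Since $u_n\ge r$, we have $0\le\delta_n=O(1/n)$, and we discard the finitely many $n$ with $\delta_n\ge1$. Then $r_n$ is right continuous, decreases from $r_n(0)=1$ to $0$, and has integral $I_+$. So $r_n^2$ is the tail of a probability measure $\mu_{+;n}$ on $(0,\infty)$, which has a bounded continuous density on $J_+$.

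Do the same on $J_-$, and let $\delta_n$ now denote the larger of the two constants. We obtain regular measures $\mu_n=q\mu_{-;n}+p\mu_{+;n}$ that converge weakly to $\mu$ and satisfy
\begin{equation}\label{approx}
\int_{J_\pm}r_n\,dx=I_\pm,\qquad r_n\ge(1-\delta_n)r,\qquad\delta_n\to0 .
\end{equation}
Thus $\mu_n$ satisfies \eqref{srbc}, with the same constants $k_\pm$ as $\mu$. It has the same endpoints as $\mu$, and an atom at each endpoint where $\mu$ has one, so $\mathcal{D}_{\mu_n}\subset\Dm$. By the construction \eqref{F0} applied to $\mu_n$, the drift $b_n$ lies in $\mathcal{D}_{\mu_n}$ and has hazard rate $k_\pm r_n$. Now \eqref{lower}, \eqref{cost} and \eqref{approx} give
$$
\Phi(p)\le\T(b_n)\le\frac{\Phi(p)}{1-\delta_n},
$$
and so $\T(b_n)\to\Phi(p)$.\hfill$\square$

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}\label{pfthm13}

\noindent\emph{Proof of Theorem \ref{thm1}.} The integrals in \eqref{budget} are finite. If $\T(b)<\infty$, then so are those in \eqref{cost}, and \eqref{CS} shows that both $I_-$ and $I_+$ are finite.\hfill$\square$

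\medskip
\noindent\emph{Proof of Theorem \ref{thm3}.} The balance condition was not used in proving $\T(b)\ge\Phi(s)$, in showing that \eqref{deriv} has a unique zero, or in constructing the functions $r_n$ of \eqref{approx}. Equation \eqref{sstar} says that \eqref{deriv} vanishes. So $s_*$ is the unique minimizer of $\Phi$, and $\T(b)\ge\Phi(s_*)$ for all $b\in\Dm$.

For the upper bound, put $\kappa_-=|\log s_*|/I_-$ and $\kappa_+=|\log(1-s_*)|/I_+$. Fix $n$, and define $F$ by \eqref{F0} with $\kappa_\pm r_n$ in place of $k_\pm r$. Both lines give $F(0)=1-s_*$. The hazard rate is $h=\kappa_\pm r_n$, for which the right side of \eqref{cost} is at most $\Phi(s_*)/(1-\delta_n)$. The density $f$ may, however, jump at $0$. Let $\lambda=f(0-)/f(0+)$. For $0<\epsilon<A_+$, let $\chi_\epsilon$ equal $1$ outside $(0,\epsilon)$ and pass linearly from $\lambda$ to $1$ on $(0,\epsilon)$. Then $\chi_\epsilon f$ has no jump and its logarithmic derivative is regular. After normalization it is therefore the invariant density of a drift $\beta_\epsilon\in\Dm$. The hazard rate $h_\epsilon$ of this drift satisfies $1/h_\epsilon\le\max(\lambda,\lambda^{-1})/h$, and $h_\epsilon\to h$ pointwise on $J_\pm$ as $\epsilon\to0$. By dominated convergence in \eqref{cost},
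$$
\inf_{b\in\Dm}\T(b)\le\lim_{\epsilon\to0}\T(\beta_\epsilon)\le\frac{\Phi(s_*)}{1-\delta_n}.
$$
Letting $n\to\infty$ gives the value of the infimum.

Finally, suppose that some $b\in\Dm$ attains it. As in section \ref{pfthm2}, we must have $s=s_*$ and $h=\kappa_\pm r$ on $J_\pm$. Continuity of $f$ at $0$ then gives $s_*\kappa_-=(1-s_*)\kappa_+$, while \eqref{sstar} reads $ps_*\kappa_-^2=q(1-s_*)\kappa_+^2$. Dividing the second equation by the square of the first gives $p/s_*=q/(1-s_*)$, so $s_*=p$. The first equation is then \eqref{srbc}.\hfill$\square$

\section{Proof of Proposition \ref{exphit}}\label{pfexphit}

We use the standard representation of a one-dimensional diffusion by scale and speed; see \cite[Chapter 5]{IM} or \cite[Section V.47]{RW}. For the generator $\frac D2\frac{d^2}{dx^2}+b\frac d{dx}=\frac D{2f}\frac d{dx}\big(f\frac d{dx}\big)$ it says the following. Let $W$ be a standard Brownian motion started at $0$, with local times $\ell_t^y$ normalized as occupation densities. Put
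$$
S(x)=\int_0^x\frac{dy}{f(y)},\qquad\Gamma_t=\frac1D\int_J\ell_t^{S(z)}f(z)\,dz,
$$
and let $\gamma$ be the right continuous inverse of $\Gamma$. Then $X(t)=S^{-1}(W(\gamma_t))$ is the diffusion with this generator, started at $0$ and instantaneously reflected at each endpoint where $S$ is finite. In particular, an endpoint is reached if and only if $S$ is finite there.

By symmetry, it suffices to prove the formula for $a>0$. If $S(a)=\infty$, both sides are infinite, since $F\ge F(0)>0$ on $J_+$. Otherwise $T_a=\Gamma_\tau$, where $\tau$ is the time at which $W$ first hits $c=S(a)$. Since $(W-y)^+$ is bounded up to time $\tau$, Tanaka's formula gives
$$
E\,\ell_\tau^y=2\big((c-y)^+-(-y)^+\big)=2(c-y^+)^+ .
$$
Hence, by Tonelli's theorem,
$$
E_0^{(b)}T_a=\frac2D\int_{A_-}^af(z)\int_{z^+}^a\frac{dx}{f(x)}\,dz=\frac2D\int_0^a\frac{F(x)}{f(x)}\,dx ,
$$
as claimed.\hfill$\square$

\end{document}
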